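# Demagnetization of quasistationary states in the Hamiltonian Mean Field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vlasov dynamics of the Hamiltonian Mean Field (HMF) model is studied for arbitrary bounded initial distributions, in an external field $h$. We prove that on every sufficiently long time window, however late, the average magnetization and its mean square are at most $Cf_0(f_0+\sqrt{|h|})$, where $f_0$ is the maximal phase-space density. At $h=0$, waterbags of high energy $u$ and any initial magnetization $m_0<1$ therefore demagnetize permanently, with $\overline m_x=O(1/u)$ and $\overline m=O(u^{-1/2})$. Stationary states with the same invariants attain the first bound. We also prove that the momentum distribution stays away from Lynden-Bell's for all times $o(u^{5/2})$. In a field, and on a range of times that grows with $u$, the response is of order $\sqrt{|h|/u}$, not $h/u$ as in Lynden-Bell's theory, and it is negative when the field is reversed.

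---

Systems with long-range interactions settle into quasistationary states (QSS), which the Vlasov equation describes when the number of particles is large [1]. Lynden-Bell proposed to compute these states by maximizing a mixing entropy [2]. For the HMF model [3] with waterbag initial conditions, his theory predicts a magnetized phase at low energy and a non-magnetized phase at high energy [4,5].

De Buyl, Fanelli and Ruffo tested this picture with Vlasov simulations, averaging over the times $100\le t\le200$ [6]. They found the two phases, together with a region of negative susceptibility predicted in [7]. They also observed that two natural order parameters disagree: at high energy the average of $m_x$ is very small, while that of the modulus $m$ has a visible tail. Other descriptions of the transition rest on a core-halo ansatz [8], on uncoupled pendula [9], on approximate evolution equations [10] or on formal bifurcation analysis [11]. The free-streaming approximation at high energy is discussed in [12].

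The rigorous theory concerns neighbourhoods of stationary states. It includes Lyapunov stability [13], Landau damping of small smooth perturbations of homogeneous states [14], and damping for long but finite times near inhomogeneous states [15]. A magnetized waterbag is discontinuous and far from stationary, so these results do not cover it. Its conserved quantities do not force it to lose its magnetization either, since they are the same as at $t=0$. To our knowledge, it has not been proved that such a waterbag demagnetizes and remains demagnetized.

In this paper we prove that it does, by an estimate that holds for all times and needs no regularity. The estimate is in the spirit of velocity averaging [16]. It also uses the idea of Bénisti and Escande that a particle mainly feels the waves whose phase velocity is close to its own [17]. We then show that Lynden-Bell's theory, which predicts the correct high-energy phase, predicts neither the momentum distribution nor the response to a field on the time scales that we control.

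Section I introduces the model, and Section II derives the predictions of Lynden-Bell's theory at high energy. Section III proves the main theorem and discusses its optimality. Section IV treats the momentum distribution and Section V the external field. Section VI concludes.

## I. The Hamiltonian Mean Field model

Let $f(\theta,p,t)$ be a probability density on the cylinder, and write
$$M=m_x+im_y=\iint e^{i\theta}f\,d\theta\,dp,\qquad m=|M|\le1 .$$
The Vlasov equation states that $f$ is constant along the trajectories
$$\dot\theta=p,\qquad \dot p=\operatorname{Im}\big[(M(t)+h)e^{-i\theta}\big].\tag{1}$$
The force is smooth and bounded, so every initial probability measure generates a unique solution for all $t\in\mathbb R$ [18]. The flow preserves area. Hence a bound $0\le f\le f_0$ holds at all times if it holds initially. The energy
$$u=K+\tfrac12(1-m^2)-hm_x,\qquad K=\tfrac12\iint p^2f\,d\theta\,dp,$$
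is conserved. We write $\langle\cdot\rangle$ for the average over trajectories, so that $M(t)=\langle e^{i\theta(t)}\rangle$. A star denotes complex conjugation.

The waterbag is the initial condition equal to $f_0=1/(4\Delta\theta\Delta p)$ on the rectangle $|\theta|<\Delta\theta$, $|p|<\Delta p$, and to zero elsewhere. It has $m_0=\sin\Delta\theta/\Delta\theta$ and $K=\Delta p^2/6$, and by symmetry $m_y=0$ at all times. By the *high-energy limit* we mean $\Delta p\to\infty$ at fixed $h$ and fixed $\Delta\theta\in(0,\pi)$. In this limit
$$f_0^2\simeq\frac1{96\,\Delta\theta^2u}.$$

A bar denotes the time average over a window $[t_1,t_2]$ of length $L=t_2-t_1$. The quantities measured in [6] are $\overline m_x$, $\overline m$ and $\sigma_m^2=\overline{m^2}-\overline m^{\,2}$.

The existence of the magnetized phase follows from a known argument (see [5]). Among densities bounded by $f_0$, the homogeneous band of height $f_0$ has the least kinetic energy. For the waterbag at $h=0$, energy conservation therefore gives
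$$m(t)^2\ge m_0^2-\frac{\Delta p^2}{3}\Big(1-\frac{\Delta\theta^2}{\pi^2}\Big).\tag{2}$$
When $m_0>0$ and $\Delta p$ is small, $m_x$ stays positive and bounded below forever. Our concern is the other phase.

## II. The maximum entropy solution

Lynden-Bell's states are the self-consistent distributions of mass one and energy $u$ of the form
$$F(e)=\frac{f_0}{1+\exp(\beta f_0e+\alpha)},\qquad e=\frac{p^2}2-\operatorname{Re}\big[(M+h)e^{-i\theta}\big],\qquad\beta>0 .$$

**Proposition 1.** *Let $u>3+3|h|$. If $h=0$, every such state has $M=0$. If $h\ne0$, then $m_y=0$ and*
$$0\le\frac{m_x}h\le\frac1{2u-6-6|h|}.\tag{3}$$

*Proof.* In this proof, brackets are averages with respect to $F$. Put $A=M+h$ and $\psi=-F'/F$, which is a positive increasing function of $e$. Integration by parts in $\theta$ gives $M=\chi A$ with $0\le\chi\le\langle\psi\rangle$. Integration by parts in $p$ gives $\langle p^2\psi\rangle=1$.

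Increasing functions of $e$ are positively correlated, so
$$(K-|A|)\langle\psi\rangle\le\langle e\rangle\langle\psi\rangle\le\langle e\psi\rangle\le\tfrac12+|A|\langle\psi\rangle .$$
Since $K\ge u-\frac12-|h|$ and $|A|\le1+|h|$, we obtain $\chi\le(2u-5-6|h|)^{-1}<1$. Finally $M=h\chi/(1-\chi)$. ∎

## III. Magnetization and its fluctuations

Set $\ell=\log(2+1/f_0)$. Our main result is the following.

**Theorem 1.** *There is an absolute constant $C$ such that, for every solution with $0\le f\le f_0$, every $h$ and every time window,*
$$|\overline M|\le Cf_0\Big(f_0+\sqrt{|h|}+\frac\ell L\Big),\qquad \overline{m^2}\le Cf_0\Big(f_0+\sqrt{|h|}+\frac1L\Big).\tag{4}$$

In particular, for a waterbag with $m_0<1$ and $h=0$, on every window with $L\ge\ell/f_0$,
$$|\overline m_x|\le\frac{C}{(\Delta\theta\,\Delta p)^2},\qquad \overline m+\sigma_m\le\frac C{\Delta\theta\,\Delta p}.\tag{5}$$
At high energy these bounds are $O(1/u)$ and $O(u^{-1/2})$. They do not depend on the position of the window, and they hold as $L\to\infty$.

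The proof controls the time Fourier transform of $M$ on windows of length up to about $1/f_0$. If all its Fourier components are small, each particle contributes only to frequencies close to its own velocity. Few particles have any given velocity, so the components are indeed small.

### A. A single trajectory

Let $\Lambda(\tau)=\max(1-|\tau|,0)$, and let $\|\cdot\|$ be the norm of $L^2(-1,1)$. We call a bounded continuous function $a:\mathbb R\to\mathbb C$ *$\varepsilon$-small* if
$$\Big|\int\Lambda(\tau-\sigma)\,a(\tau)\,e^{-i\omega\tau}d\tau\Big|\le\varepsilon\qquad\text{for all }\sigma,\omega\in\mathbb R .$$

**Lemma 1.** *If $a$ is $\varepsilon$-small, $\varphi\in H^1_0(-1,1)$ and $\omega\in\mathbb R$, then $|\int a\,e^{-i\omega\tau}\varphi\,d\tau|\le3\varepsilon\|\varphi'\|$.*

*Proof.* On $[-1,1]$ we have $\Lambda(\tau+1)+\Lambda(\tau)+\Lambda(\tau-1)=1$. Insert this identity and write $\varphi$, extended by zero, as a Fourier integral. The left side is then at most $\frac{3\varepsilon}{2\pi}\int|\hat\varphi|$. The Cauchy–Schwarz inequality with weight $1+\omega^2$, followed by $\|\varphi\|\le\|\varphi'\|$, gives
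$$\frac1{2\pi}\int|\hat\varphi|\le\Big(\frac{\|\varphi\|^2+\|\varphi'\|^2}2\Big)^{1/2}\le\|\varphi'\| .\qquad∎$$

**Lemma 2.** *Let $a$ be $\varepsilon$-small with $\varepsilon\le1/4$, and let $\theta''=\operatorname{Im}(ae^{-i\theta})$. On $[-1,1]$ write $\theta=\theta_c+v\tau+y(\tau)$ with $y(\pm1)=0$. Then $\|y'\|\le1$, and for every $\omega$*
$$\Big|\int\Lambda\,e^{i(\theta-\omega\tau)}d\tau\Big|\le\min\Big(1,\frac9{(v-\omega)^2}\Big).\tag{6}$$

*Proof.* Put $Y=\|y'\|$, so that $\sup|y|\le Y/\sqrt2$. Lemma 1 with $\varphi=ye^{-iy}$ gives
$$Y^2=-\int yy''\,d\tau\le\tfrac34\,Y\sqrt{1+Y^2/2}.$$
Hence $Y^2\le18/23<1$.

Let $\xi=v-\omega$ and $w=\Lambda e^{iy}$. The integral in (6) has modulus $|\int we^{i\xi\tau}d\tau|\le1$. As a distribution, $w''$ consists of three point masses of total weight $4$ and of the function
$$(2i\Lambda'y'-\Lambda y'^2+i\Lambda y'')\,e^{iy}.$$
The first two terms of this function have $L^1$ norms at most $2\sqrt2$ and $1$. In the third we substitute $y''=(ae^{-i\theta}-a^*e^{i\theta})/2i$. The part containing $a$ contributes at most $\varepsilon/2$ to $\int w''e^{i\xi\tau}$, by the definition of smallness. By Lemma 1, the part containing $a^*$ contributes at most
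$$\tfrac32\varepsilon\,\|(\Lambda e^{-2iy})'\|\le\tfrac32\varepsilon\sqrt6 .$$
Therefore
$$\xi^2\Big|\int we^{i\xi\tau}d\tau\Big|\le4+2\sqrt2+1+\tfrac18+\tfrac38\sqrt6<9 .\qquad∎$$

### B. Self-consistency

Let $\Lambda_T(t)=\Lambda(t/T)$, and define
$$B(T)=\sup_{s,\omega\in\mathbb R}\Big|\int\Lambda_T(t-s)M(t)e^{-i\omega t}dt\Big|,\qquad T_*=\frac1{1000f_0+5\sqrt{|h|}} .$$

**Lemma 3.** *For $T\le T_*$ we have $B(T)\le64\pi f_0$ and $\varepsilon(T):=TB(T)+|h|T^2<1/4$.*

*Proof.* In the variable $\tau=(t-s)/T$, equation (1) becomes the equation of Lemma 2 with $a=T^2(M+h)$. This function is $\varepsilon(T)$-small.

Suppose first that $\varepsilon(T)\le1/4$. Fix $s$ and $\omega$. For each trajectory put $\xi=v-\omega T$, so that
$$T\big(p(s+T\tau)-\omega\big)=\xi+y'(\tau).$$
Let $G(x)=64/(4+|x|)^2$. This is a convex decreasing function of $|x|$, and $\int G=32$. Since $\frac12\int|y'|\le1$, Jensen's inequality gives
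$$\frac12\int_{-1}^1G(\xi+y')\,d\tau\ge\frac{64}{(5+|\xi|)^2}\ge\min\Big(1,\frac9{\xi^2}\Big).$$
We now average (6) over trajectories and use $f\le f_0$ at each time:
$$\Big|\int\Lambda_T(t-s)Me^{-i\omega t}dt\Big|\le\frac T2\int_{-1}^1d\tau\iint G\big(T(p-\omega)\big)f(\theta,p,s+T\tau)\,d\theta\,dp\le64\pi f_0 .$$
Thus $\varepsilon(T)\le1/4$ implies $B(T)\le64\pi f_0$.

Because $m\le1$, we have $B(T)\le T$ and $|B(T)-B(T')|\le|T-T'|$. So $\varepsilon$ is continuous and tends to zero with $T$. If it reached $1/4$ at some $T\le T_*$, we would have there
$$\tfrac14\le64\pi f_0T_*+|h|T_*^2\le0.202+0.04,$$
which is false. ∎

### C. Proof of Theorem 1

Let $Z(t)$ be either $1$ or $e^{-i\theta(t)}$, for any trajectory. For $T\le T_*$ and every $s$,
$$\Big|\int\Lambda_T(t-s)\,MZ\,dt\Big|\le3\sqrt3\,B(T)\le1045f_0 .\tag{7}$$
For $Z=1$ this follows from Lemma 3. For $Z=e^{-i\theta}$, apply Lemma 1 to the function $T^2M$, which is $TB(T)$-small, with $\varphi=\Lambda e^{-iy}$. Lemma 2 gives $\|\varphi'\|\le\sqrt3$.

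Averaging over trajectories and using $\langle e^{-i\theta}\rangle=M^*$, we obtain $\int\Lambda_{T_*}(t-s)\,m^2dt\le1045f_0$. At most $2+L/T_*$ translates of $\Lambda_{T_*}$ are needed for their sum to equal one on the window. This proves the second inequality in (4).

For the first, let $n=\max(2,\lceil L/T_*\rceil)$, $T=L/n$ and $T_j=2^{-j}T$. The indicator function of $(t_1,t_2)$ equals
$$\sum_{j=1}^{n-1}\Lambda_T(t-t_1-jT)+\frac12\sum_{j\ge1}\Big[\Lambda_{T_j}(t-t_1-T_j)+\Lambda_{T_j}(t-t_2+T_j)\Big].\tag{8}$$
The first sum is a trapezoid, and the second fills in its two edges. Integrated against $MZ$, each edge triangle gives at most $\min(1045f_0,T_j)$. Since $T\le1/f_0$, the edges together contribute at most $Cf_0\ell$. With (7) for the trapezoid,
$$\Big|\int_{t_1}^{t_2}MZ\,dt\Big|\le Cf_0\Big(\ell+\frac L{T_*}\Big).\tag{9}$$
The case $Z=1$ completes the proof. ∎

### D. Optimality

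No argument based only on the invariants of the waterbag can improve the order of the bound on $\overline m_x$.

**Proposition 2.** *Let $0\le h\le1$. In the high-energy limit there is a stationary solution that takes only the values $0$ and $f_0$, has the mass and energy of the waterbag, and satisfies $m_x\ge c_0f_0(f_0+\sqrt h)$ with an absolute constant $c_0>0$.*

*Proof.* Put
$$\kappa=2\sqrt2\int_{-\pi/2}^{\pi/2}\cos^{3/2}\theta\,d\theta,\qquad\mu_*=\kappa f_0(\kappa f_0+\sqrt h).$$
Take $\mu\in[\mu_*/8,4\mu_*]$ and $P\in[\delta\Delta p,\Delta p]$, with $\delta>0$ small and fixed. Let $b=h+\mu$ and $e=p^2/2-b\cos\theta$. Set $f=f_0$ on
$$\{e<0\}\cup\{P^2/2<e<Q^2/2\},$$
and $f=0$ elsewhere. The value of $Q$ is fixed by the mass, which gives $Q=P+\Delta p\,\Delta\theta/\pi+O(1)$.

The core contributes $\kappa f_0\sqrt b$ to $m_x$, and the outer bands contribute $O(f_0^2b)$. Now $\kappa f_0\sqrt{h+\mu}$ is at least $2\mu$ at $\mu=\mu_*/8$ and at most $3\mu/4$ at $\mu=4\mu_*$. So $m_x-\mu$ has opposite signs on these two sides of the parameter rectangle.

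The energy of $f$ is $(1+o(1))(P^2+PQ+Q^2)/6$. Since $\Delta\theta<\pi$, it is below $u$ at $P=\delta\Delta p$ for small $\delta$, and above $u$ at $P=\Delta p$. The Poincaré–Miranda theorem gives a point where $m_x=\mu$ and the energy is $u$. There $f$ is a function of its own single-particle energy, so it is stationary. ∎

The bound on $\overline{m^2}$ at $h=0$ is attained by the waterbag itself on the windows $[0,L]$ with $1/\Delta p\le L\le1/f_0$. Indeed $|\theta(t)-\theta(0)-p(0)t|\le t^2/2$, so
$$m_x(t)=m_0\frac{\sin(\Delta p\,t)}{\Delta p\,t}+O(t^2).$$
At high energy this gives $\overline{m^2}\ge2\Delta\theta\,m_0^2f_0/L$. We do not claim that the bound on $\overline{m^2}$ is optimal as $L\to\infty$.

## IV. The momentum distribution

In this section $h=0$. Define
$$g(k,t)=\langle e^{ikp(t)}\rangle,\qquad W_k(t)=\langle e^{i[\theta(t)+kp(t)]}\rangle .$$
Taylor's formula and $|\ddot\theta|\le m$ give, for $k\ge0$,
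$$|W_{\pm k}(t)-M(t\pm k)|\le\int_0^k(k-s)\,m(t\pm s)\,ds .\tag{10}$$

**Lemma 4.** *For every initial probability measure and all $k,t\ge0$,*
$$|g(k,t)-g(k,0)|\le k^2+\frac{k^3}2\int_{-k}^{t+k}m^2\,ds .\tag{11}$$

*Proof.* Equation (1) gives $\partial_tg=\frac k2(MW_{-k}^*-M^*W_k)$. Put $\Gamma(t)=M^*(t)M(t+k)$. By (10),
$$\partial_tg=\frac k2\big[\Gamma(t-k)-\Gamma(t)\big]+r,\qquad|r|\le\frac k2\,m(t)\int_0^k(k-s)\big[m(t+s)+m(t-s)\big]ds .$$
The first term telescopes, and its integral over $[0,t]$ is at most $k^2$ in modulus. The Cauchy–Schwarz inequality bounds the integral of $|r|$ by the last term of (11). ∎

The telescoping is related to the well-known vanishing of the homogeneous collision term in one dimension [19].

**Theorem 2.** *In the high-energy limit, at any times $0\le t=o(u^{5/2})$, the distribution of $p/\Delta p$ converges weakly to the uniform distribution on $[-1,1]$. The corresponding distribution in Lynden-Bell's state does not converge to it along any subsequence.*

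*Proof.* Take $k=\lambda/\Delta p$ with $\lambda>0$ fixed. By Theorem 1, the integral in (11) is $O(f_0+f_0^2t)$. Hence
$$g(\lambda/\Delta p,t)=\frac{\sin\lambda}\lambda+O\Big(\frac1{\Delta p^2}+\frac t{\Delta p^5}\Big).$$
Lévy's continuity theorem gives the first statement.

By Proposition 1, Lynden-Bell's state is homogeneous. The density of $q=p/\Delta p$ is then
$$\frac\pi{2\Delta\theta}\,\frac1{1+\exp(\beta'q^2+\alpha)},\qquad\beta'>0 .$$
It is monotone in $|q|$, so weak convergence to the uniform distribution would imply pointwise convergence at $q=\frac14,\frac12$ and $2$. Since $\Delta\theta<\pi$, the exponent would have the same finite limit at $q=\frac14$ and $q=\frac12$. This forces $\beta'\to0$. The density at $q=2$ would then tend to $1/2$ instead of $0$. ∎

The same inequalities give two complements to Theorem 1. The first has a worse exponent but a small constant.

**Proposition 3.** *If $0\le f\le f_0$, then $\limsup_{L\to\infty}\overline{m^2}\le8f_0$.*

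*Proof.* At fixed $p$, write $\int f\,d\theta=2f_0x$. Then $|\int e^{i\theta}f\,d\theta|\le2f_0\sin x$, and $\sin^2x\le3x/4$. Plancherel's theorem therefore gives $\int|W_k|^2dk\le3\pi f_0$.

Take the root mean square of (10) over the window and over $k\in[-1,1]$. Shifting the window by at most one changes $\overline{m^2}$ by at most $1/L$. So $X=(\overline{m^2})^{1/2}$ satisfies
$$X\le\sqrt{3\pi f_0/2}+X/\sqrt{20}+O(L^{-1/2}).$$
It remains to note that $(3\pi/2)(1-1/\sqrt{20})^{-2}<8$. ∎

The second covers $m_0=1$, where $f_0$ is infinite. It also covers the $N$-body system, whose empirical measure obeys (1).

**Proposition 4.** *For every initial probability measure, $0<T\le1$ and $t\ge0$,*
$$\Big(\frac1T\int\Lambda_T(k)\,m(t+k)^2dk\Big)^{1/2}\le\Big(\frac1T\int\Lambda_T(k)\,|g(k,0)|^2dk\Big)^{1/2}+\frac52T^2+\frac12T^3t .$$

*Proof.* The Fourier transform of $\Lambda_T$ is nonnegative. Expanding the squares as averages over pairs of particles therefore gives $\int\Lambda_T|W_k(t)|^2dk\le\int\Lambda_T|g(k,t)|^2dk$. Now apply (10), (11) and Minkowski's inequality, using $m\le1$. ∎

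For momenta uniform on $[-\Delta p,\Delta p]$, the square of the first term on the right is at most $\pi/(T\Delta p)$. For $N$ independently sampled momenta, its expectation is larger by at most $1/N$. Choose $1/\Delta p\ll T\ll\min(1,t^{-1/3})$. The windowed magnetization then tends to zero as $u,N\to\infty$, for all $t=o(u^{3/2})$ and with no relation imposed between $u$ and $N$.

## V. Response to a magnetic field

For fixed $h\neq0$, Theorem 1 bounds the response by $O(\sqrt{|h|/u})$ on all long windows. We now show that the waterbag attains this order.

Let $\mathcal C(E)$ be the time average of $\cos\theta$ on the pendulum orbit $p^2/2-\cos\theta=E$, and set
$$c(\vartheta)=\int_{-\vartheta}^{\vartheta}d\theta\int_{\mathbb R}dp\;\mathcal C\Big(\frac{p^2}2-\cos\theta\Big).$$
For uncoupled pendula, the square-root response was found by de Buyl, Mukamel and Ruffo [9], who used it as an approximation to the interacting system. The next theorem proves it for the interacting system.

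**Theorem 3.** *Fix $h\ne0$. In the high-energy limit, take windows with $t_1\ge0$, $L/\log u\to\infty$ and $t_2=o(\sqrt u/\log u)$. Then*
$$\frac{\overline m_x}{f_0\sqrt{|h|}}\longrightarrow\begin{cases}c(\Delta\theta),&h>0,\\ c(\pi-\Delta\theta),&h<0.\end{cases}\tag{12}$$
*Both limits are strictly positive.*

*Proof.* Constants may depend on $h$ and $\Delta\theta$. Put $\gamma=f_0\ell$, so that $\gamma t_2\to0$.

*Comparison with a pendulum.* By (9) with $Z=e^{-i\theta}$, the self-consistent force gives any particle an impulse of at most $C\gamma(1+S)$ during any time interval of length at most $S$. By Gronwall's lemma, on such an interval each trajectory stays within $C_S\gamma$ of the solution of $\ddot\theta=-h\sin\theta$ with the same starting point.

The function $R=(p^2/2-h\cos\theta+|h|+1)^{1/2}$ is globally Lipschitz and is conserved by the pendulum. Summing over unit intervals gives
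$$\sup_{0\le t\le t_2}|R(t)-R(0)|\le C\gamma(1+t_2)\to0,\tag{13}$$
uniformly over trajectories.

*Pointwise limit.* Fix an initial point $(\theta,p)$ off the separatrix, and cut the window into pieces of length $S$. On each piece, by (13), the trajectory is $o(1)$-close to a pendulum orbit whose energy is $o(1)$-close to the initial one. The average of the cosine over the piece therefore differs from its average on the initial pendulum orbit by $O(1/S)+o(1)$. Letting $u\to\infty$ and then $S\to\infty$, we find that $\overline{\cos\theta(t)}$ converges to that orbit average.

*Domination.* Replace the indicator of the window by the trapezoid in (8). This changes $\overline m_x$ by $O(\gamma/L)=o(f_0)$, and it does not change the pointwise limit. The half-width $T$ of the triangles is bounded above and below.

For large initial $|p|$, (13) gives $|p(t)|\ge|p|/2$ throughout the window. Thus $|v|\ge T|p|/2$ on every triangle. By (6), the trapezoid average of $\cos\theta(t)$ is at most $C/(1+p^2)$ in modulus. Dominated convergence and the scaling $p\to\sqrt h\,p$ prove (12) for $h>0$.

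For $h<0$, the shift $\theta\to\theta+\pi$ gives the limit $c(\pi-\Delta\theta)-c(\pi)$. The pendulum flow preserves area, so the integrals of $\mathcal C$ and of $\cos\theta$ over $\{p^2/2-\cos\theta<E\}$ are equal. The latter is $O(E^{-1/2})$ for large $E$. Hence $c(\pi)=0$.

*Positivity.* For $|E|<1$ we have $\mathcal C=2\mathsf E(k)/\mathsf K(k)-1$, where $\mathsf E$ and $\mathsf K$ are the complete elliptic integrals and $k^2=(1+E)/2$. This decreases from $1$ to $-1$ and has a single zero $E_*$. For $E>1$ we have $\mathcal C<0$, because the time weight $(E+\cos\theta)^{-1/2}$ decreases with $\cos\theta$.

With $V=-\cos\vartheta$,
$$\frac{c'(\vartheta)}2=\int\mathcal C\Big(\frac{p^2}2+V\Big)dp .$$
This is negative for $V\ge E_*$. For $V<E_*$ it equals
$$\int\max\Big\{\mathcal C\Big(\frac{p^2}2+V\Big),0\Big\}dp-\sqrt2\int_{E_*}^\infty\frac{|\mathcal C(E)|}{\sqrt{E-V}}\,dE,$$
which is strictly decreasing in $V$. Since $c(0)=c(\pi)=0$, the derivative $c'$ is first positive and then negative. So $c>0$ on $(0,\pi)$. ∎

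The response (12) exceeds Lynden-Bell's bound (3) by a factor of order at least $\sqrt u$. For $h<0$ it also has the opposite sign. On the same windows, Theorem 1 gives $\overline m_x=o(f_0)$ at $h=0$. Comparing runs with the same initial condition, we obtain a negative finite-difference susceptibility:
$$\frac{\overline m_x(h)-\overline m_x(0)}h\simeq-\frac{c(\pi-\Delta\theta)\,f_0}{\sqrt{|h|}}\qquad(h<0).$$
This effect is distinct from the low-energy negative susceptibility reported in [6,7].

## VI. Conclusions

For every $0<m_0<1$, the Vlasov dynamics of the waterbag stays magnetized at low energy, by (2), and is permanently demagnetized on time average at high energy, by (5). The second statement replaces numerical evidence on a single time window by a bound on all sufficiently long windows. The bounds on the two order parameters compared in [6] have different orders: $1/u$ for $\overline m_x$ and $u^{-1/2}$ for $\overline m$.

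Demagnetization does not require relaxation to Lynden-Bell's state. The magnetization decays while the rescaled momentum distribution remains uniform, and it remains so for all times $o(u^{5/2})$. On the windows of Theorem 3, the maximum entropy prediction for the response to a field fails in order of magnitude, and for a reversed field in sign.

These results do not locate the transition or determine its order. The constants in Theorem 1 are large, so it is informative only well above the energies simulated in [6], although Proposition 3 is already nontrivial for $f_0<1/8$. It remains open whether $\overline m_x$ tends exactly to zero as $L\to\infty$ for the rectangular waterbag, and whether demagnetization is permanent at $m_0=1$.

## References

[1] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, Physica A **337**, 36 (2004).

[2] D. Lynden-Bell, Mon. Not. R. Astron. Soc. **136**, 101 (1967).

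[3] M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).

[4] A. Antoniazzi, D. Fanelli, S. Ruffo and Y. Y. Yamaguchi, Phys. Rev. Lett. **99**, 040601 (2007).

[5] F. Staniscia, P. H. Chavanis, G. De Ninno and D. Fanelli, arXiv:0903.5039.

[6] P. de Buyl, D. Fanelli and S. Ruffo, arXiv:1112.1101.

[7] G. De Ninno and D. Fanelli, arXiv:1011.2981.

[8] R. Pakter and Y. Levin, Phys. Rev. Lett. **106**, 200603 (2011).

[9] P. de Buyl, D. Mukamel and S. Ruffo, arXiv:1012.2594.

[10] A. Santini, G. Giachetti and L. Casetti, arXiv:2108.11882.

[11] Y. Y. Yamaguchi and J. Barré, arXiv:2212.01250.

[12] R. Bachelard et al., arXiv:0903.3641.

[13] M. Lemou, A. M. Luz and F. Méhats, arXiv:1509.08637.

[14] E. Faou and F. Rousset, Arch. Ration. Mech. Anal. **219**, 887 (2016).

[15] E. Faou, F. Rousset and T. Seetohul, arXiv:2609.16998.

[16] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, J. Funct. Anal. **76**, 110 (1988).

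[17] D. Bénisti and D. F. Escande, J. Stat. Phys. **92**, 909 (1998).

[18] W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977); R. L. Dobrushin, Funct. Anal. Appl. **13**, 115 (1979).

[19] F. Bouchet and T. Dauxois, Phys. Rev. E **72**, 045103(R) (2005).
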